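# Weight modules over higher rank Virasoro algebras: finiteness, standard modules and blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\simeq\mathbb Z^n$, $n\ge2$, be a subgroup of $\mathbb C$. Lu and Zhao classified the irreducible weight modules over $\mathrm{Vir}[G]$ all of whose weight spaces are finite dimensional. We remove irreducibility and all but $n+1$ of the finiteness conditions. Suppose that a weight module is generated in nonzero weights interior to a simplex whose vertices are nonzero weights of finite multiplicity. Then it is a quotient of a finite sum of explicit standard modules. All its multiplicities are finite, and they grow at most like $\exp(C\|g\|^{n/(n+1)})$. Both the number $n+1$ and this exponent are best possible. We also determine the blocks of the category of weight modules with finite dimensional weight spaces.

## 1. Introduction

We work over $\mathbb C$. For a nonzero subgroup $G\subset\mathbb C$, the **generalized Virasoro algebra** $\mathrm{Vir}[G]$ of Patera and Zassenhaus [PZ] has a basis consisting of a central element $c$ and elements $d_x$, $x\in G$, with
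$$[d_x,d_y]=(y-x)d_{x+y}+\delta_{x,-y}\frac{x^3-x}{12}\,c .$$
For $G=\mathbb Z$ this is the Virasoro algebra $\mathrm{Vir}$. For $G\simeq\mathbb Z^n$ with $n\ge2$ it is a **higher rank Virasoro algebra**. Weight modules with finite dimensional weight spaces are called **Harish-Chandra modules**.

The irreducible Harish-Chandra modules are known. Mathieu [M] determined them for $\mathrm{Vir}$. In higher rank, Su [S1, S2] treated the uniformly bounded ones, Billig and Zhao [BZ] constructed a second family, and Lu and Zhao [LZ] proved that there are no others. Guo, Lu and Zhao [GLZ] extended this to arbitrary $G$. Billig and Futorny [BF1], and Lü and Xue [LX], obtained analogues for Witt algebras.

Less is known when irreducibility or finiteness is weakened. Martin and Piard [MP2] and Su [S3] showed that, apart from trivial composition factors, a Harish-Chandra $\mathrm{Vir}$-module splits into bounded, highest weight and lowest weight parts. Mazorchuk and Zhao [MZ1] proved that one nonzero finite dimensional weight space makes an irreducible weight $\mathrm{Vir}$-module a Harish-Chandra module. This is false in higher rank, where they studied supports by convexity arguments [MZ2]. Billig and Futorny [BF1, BF2] described the uniformly bounded modules without trivial quotients as quotients of modules built from jets of vector fields.

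Our purpose is to weaken both hypotheses of the theorem of Lu and Zhao at once. View the weights as lattice points in $\mathbb R^n$. Call a nonzero weight *enclosed* if it is interior to the convex hull of finitely many nonzero weights of finite multiplicity. For a module $M$ generated in finitely many nonzero weights, Theorem 3.8 says that the following are equivalent:

- these weights are enclosed, which can be tested on $n+1$ weight spaces;
- $M$ is a Harish-Chandra module;
- $M$ is a quotient of a finite direct sum of standard modules;
- the multiplicities of $M$ are at most $C\exp(C\|g\|^{n/(n+1)})$ for some $C$.

The proof does not use [LZ], and it yields that classification as a special case.

Section 2 gathers the results we quote and constructs the standard modules. They come from finite dimensional modules over Lie algebras of polynomial vector fields, and their characters are explicit products. The uniformly bounded ones are the modules of Billig and Futorny.

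In Section 3 we first separate the directions in which a module can grow (Lemmas 3.1–3.4). We then show that the action is polynomial in the remaining directions (Lemmas 3.5–3.7). This gives Theorem 3.8, whose sharpness is shown in Remark 3.9. It also gives the block decomposition of all Harish-Chandra modules (Theorem 3.10).

## 2. Standard modules over higher rank Virasoro algebras

Fix $G\simeq\mathbb Z^n$ with $n\ge2$. Convexity and the norm $\|\cdot\|$ always refer to $G_{\mathbb R}=\mathbb R\otimes_{\mathbb Z}G\simeq\mathbb R^n$, not to the complex plane. For a nonzero subgroup $H\subset G$ put $L[H]=\mathrm{Vir}[H]/\mathbb Cc$, and let $L=L[G]$.

By a **weight module** we mean a module $M=\bigoplus_{\mu\in\alpha+G}M_\mu$ on which $c$ is a scalar and $d_0$ acts on $M_\mu$ by $\mu$. Every module on which $c$ and $d_0$ are diagonalizable is a direct sum of such modules. We call every $\mu\in\alpha+G$ a weight, and $\dim M_\mu$, which may be $0$, its multiplicity. The dual module is $M^*=\bigoplus_\mu(M_\mu)^*$.

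We use three elementary facts without comment. A nonzero weight vector survives in some irreducible subquotient. If $M'\subset M$, an irreducible subquotient of $M$ is a subquotient of $M'$ or of $M/M'$. An irreducible subquotient of a sum of submodules is a subquotient of one of them.

The $L[H]$-module $V(\alpha,\beta,H)$ has a basis $\{v_\nu\mid\nu\in\alpha+H\}$ with $d_gv_\nu=(\nu+\beta g)v_{\nu+g}$; see [SZ]. It is indecomposable, and it is irreducible unless $\alpha\in H$ and $\beta\in\{0,1\}$. Its nontrivial composition factor is denoted by $V'(\alpha,\beta,H)$. One has $V'(\alpha,\beta,H)\simeq V'(\alpha',\beta',H)$ exactly when $\alpha-\alpha'\in H$ and either $\beta=\beta'$ or $\{\beta,\beta'\}=\{0,1\}$.

Let $\Phi$ consist of the zero map and all epimorphisms $G\to\mathbb Z$, and write $G_\phi=\ker\phi$. Let the $d_g$ with $\phi(g)>0$ act by zero on $V'(\alpha,\beta,G_\phi)$, and induce to $L$. Denote the unique irreducible quotient by $V_\phi(\alpha,\beta)$. Then $V_0(\alpha,\beta)=V'(\alpha,\beta,G)$ and $V_\phi(\alpha,\beta)^*\simeq V_{-\phi}(-\alpha,1-\beta)$.

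**Theorem 2.1.**

(a) ([M], [MP1], [MZ1]) *If an irreducible weight $\mathrm{Vir}$-module has one infinite multiplicity, then all its multiplicities are infinite. Otherwise it is a highest weight module, a lowest weight module, or some $V'(\alpha,\beta,\mathbb Z)$. Nontrivial irreducible highest and lowest weight modules are not uniformly bounded.*

(b) ([S1], [BF2]) *An irreducible uniformly bounded $\mathrm{Vir}[H]$-module is trivial or some $V'(\alpha,\beta,H)$.*

(c) ([LZ], [BZ]) *The nontrivial irreducible Harish-Chandra $\mathrm{Vir}[G]$-modules are the $V_\phi(\alpha,\beta)$. If $\phi(h)=-k\le0$, then $\dim V_\phi(\alpha,\beta)_{\alpha+h}\le(2k+1)!!$.*

Part (c) is needed only for Theorem 3.10. We use (a) in the following uniform form.

**Lemma 2.2.** *For every $C\ge0$ there is an integer $k_0=k_0(C)\ge1$ with the following property. Let $X$ be a weight $\mathrm{Vir}[\mathbb Zg]$-module and $0\ne v\in X_\mu$ with $\mu\ne0$. If $d_{kg}v=0$ for $k\gg0$, then $\dim X_{\mu-kg}>C$ for all $k\ge k_0$.*

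*Proof.* We may replace $X$ by an irreducible quotient of the submodule generated by $v$. It is nontrivial, and each of its vectors is killed by $d_{kg}$ for $k\gg0$. Identify $\mathrm{Vir}[\mathbb Zg]$ with $\mathrm{Vir}$. By Theorem 2.1(a) we may assume that $X$ is a highest weight module.

Let $p_j(\dot c,h)$ be the multiplicity at level $j$ of the irreducible module with highest weight $(\dot c,h)$. It is the rank of the Shapovalov matrix, so $Z_j=\{p_j\le C\}$ is Zariski closed in $\mathbb C^2$. A vector killed by $d_{-1}$ is singular, so $p_j\le p_{j+1}$ for $j\ge1$. Thus $Z_1\supset Z_2\supset\cdots$, and the intersection is $\{(0,0)\}$ by Theorem 2.1(a). Hence $Z_{k_0}=\{(0,0)\}$ for some $k_0$. ∎

**Lemma 2.3.** *Let $X$ be a weight $L[H]$-module whose nonzero weights have bounded multiplicities. There is $r$ such that, for all $x,y,a\in H$, the operator $d_{x+la}d_{y-la}$ on $X$ is a polynomial of degree $<r$ in $l\in\mathbb Z$.*

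*Proof.* For uniformly bounded modules this is the theorem on differentiators in [BF1, Section 3], where $r$ depends only on the length of the module. In general, the space $Z$ of invariants has finite codimension in $X_0$, because $L[H]$ is generated by finitely many $d_x$ with $x\ne0$. The quotients $X/Z'$, where $Z'\subset Z$ has codimension at most one, have bounded length by Theorem 2.1(b). The module $X$ embeds in their product. ∎

We now construct the standard modules. Fix $\phi\in\Phi$ and let $m=\operatorname{rank}G_\phi$. Choose additive maps $\ell_1,\dots,\ell_m:G\to\mathbb C$, with $\ell_1(g)=g$, that restrict to a basis of $\operatorname{Hom}(G_\phi,\mathbb C)$. Let $\mathfrak g$ be the Lie algebra of vector fields with basis
$$y^It^k\partial\qquad(I\in\mathbb Z_{\ge0}^m,\ k\in\phi(G)),\qquad y=(y_1,\dots,y_m),\quad\partial=\partial/\partial y_1 .$$
Give $y^It^k\partial$ the degree $-k$. A $\mathfrak g$-module is **smooth** if, for each vector $u$ and each $k$, we have $y^It^k\partial\,u=0$ for $|I|\gg0$. A smooth module is an $L$-module through
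$$d_g=e^{\sum_i\ell_i(g)y_i}\,t^{\phi(g)}\partial=\sum_I\frac{\ell(g)^I}{I!}\,y^It^{\phi(g)}\partial .\tag{2.1}$$

For an integer $D\ge1$ consider the subalgebras
$$\mathfrak p_D=\operatorname{span}\{y^It^k\partial:\ |I|+Dk\ge1\},\qquad\mathfrak b=\operatorname{span}\{y^I\partial:\ |I|\ge1\}.$$
Let $\mathbb C_\gamma$ be the one dimensional $\mathfrak b$-module on which $y_1\partial$ acts by $\gamma$ and the other basis elements act by zero. Every finite dimensional irreducible $\mathfrak b$-module has this form [BF2, Section 3]. For $D\ge2$ the same rule makes $\mathbb C_\gamma$ a $\mathfrak p_D$-module, which we place in degree $0$.

**Definition 2.4.** Let $W$ be a finite dimensional graded $\mathfrak p_D$-module killed by all but finitely many basis elements, and concentrated in degree $0$ if $\phi=0$. Then $P=U(\mathfrak g)\otimes_{U(\mathfrak p_D)}W=\bigoplus_kP_k$ is smooth. The **standard module** attached to $W$ and $\alpha\in\mathbb C$ is
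$$\Delta_\phi(\alpha,W)=\bigoplus_{h\in G}P_{-\phi(h)}\big/(d_0-\alpha-h)P_{-\phi(h)} .$$
Writing $[u]_\nu$ for the class of $u$ in the summand of weight $\nu=\alpha+h$, the action is $d_g[u]_\nu=[d_gu]_{\nu+g}$.

This is well defined since $d_g(d_0-\nu)=(d_0-\nu-g)d_g$. The passage from $P$ to $\Delta$ is a graded form of the weighting functor in [N].

**Lemma 2.5.** *The module $\Delta_\phi(\alpha,W)$ is generated by the classes of elements of $W$. If $\phi=0$, all its multiplicities equal $\dim W$. If $\phi\ne0$, the multiplicity of $\alpha+h$ is $a_{-\phi(h)}$, where*
$$\sum_ka_kq^k=\Big(\sum_k\dim W_k\,q^k\Big)\prod_{j\ge1}(1-q^j)^{-\binom{Dj+n-1}{n-1}} .\tag{2.2}$$
*For $W\ne0$ and large $k$, $\log a_k$ lies between two positive constant multiples of $k^{n/(n+1)}$.*

*Proof.* The functions $\ell^I$ are linearly independent on each coset of $G_\phi$. So $P=U(L)W$ by (2.1), which proves the first assertion.

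A complement of $\mathfrak p_D$ is spanned by $\partial=d_0$ and, if $\phi\ne0$, by the $y^It^{-j}\partial$ with $j\ge1$ and $|I|\le Dj$. The multiplicities now follow from the PBW theorem.

At $q=e^{-\tau}$ the logarithm of the product in (2.2) is $O(\tau^{-n})$ as $\tau\to0^+$. Hence $\log a_k\le k\tau+O(\tau^{-n})$, and $\tau=k^{-1/(n+1)}$ gives the upper bound.

For the lower bound, there are at least $c_1j^n$ generators of degrees $1,\dots,j$, for some $c_1>0$. Their square-free products have degree $O(j^{n+1})$. As $a_k$ is nondecreasing, we get $(k+1)a_k\ge2^{c_1j^n}$ for $k\ge c_2j^{n+1}$, with $c_2$ constant. ∎

## 3. Classification of Harish-Chandra modules

Let $M$ be a weight $\mathrm{Vir}[G]$-module, possibly with infinite multiplicities. For $v\in M$ put $A(v)=\{x\in G\mid d_xv=0\}$, and let $\mathcal C(v)$ be the interior of the convex cone spanned by $A(v)$. Note that
$$x,y\in A(v),\ x\ne\pm y\ \Longrightarrow\ x+y\in A(v).\tag{3.1}$$
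For $0\ne g\in G$ define the submodule
$$M(g)=\{v\in M\mid\text{for each }h\in G,\ d_{h+kg}v=0\text{ for }k\gg0\}.$$

**Lemma 3.1.** *Let $v\in M$ and $0\ne g\in G$.*

(a) *If $g\in\mathcal C(v)$, there is $g_1\in G\cap\mathbb Q_{>0}g$ such that, for each $h$ in the group generated by $A(v)$, we have $h+kg_1\in A(v)$ for $k\gg0$.*

(b) *$v\in M(g)$ if and only if $g\in\mathcal C(v)$ and $A(v)$ generates $G$.*

(c) *If $\mathcal C(v)=G_{\mathbb R}$, then $d_0v=0$. In particular, $d_{-g}$ is injective on $M(g)_\mu$ for $\mu\ne0$.*

*Proof.* (a) By Carathéodory's theorem, $g$ is a positive rational combination of linearly independent elements of $A=A(v)$. By (3.1), $A$ therefore contains some $g_1\in\mathbb Q_{>0}g$.

Let $B=\{h\in G\mid h+kg_1\in A\text{ for }k\gg0\}$. It is stable under translation by $\pm g_1$. By (3.1) it is closed under addition and contains $A\setminus\mathbb Qg$. Since $g$ is interior, $A\setminus\mathbb Qg$ positively spans the nonzero space $G_{\mathbb R}/\mathbb Rg$. So $B$ is a subsemigroup of $G$ that positively spans $G_{\mathbb R}$, and hence it is a group. From $0\in B$ and (3.1) we get $A\subset B$.

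(b) Sufficiency follows from (a). For necessity, note that $A(v)$ contains $kg$ and $kg\pm b_i$ for large $k$, where $b_1,\dots,b_n$ is a basis of $G$.

(c) Applying (a) to $\pm g$ gives infinitely many $x$ with $d_{\pm x}v=0$. For these, $(-2xd_0+\frac{x^3-x}{12}c)v=0$, so $d_0v=0$. If $v\in M(g)$ and $d_{-g}v=0$, then $\mathcal C(v)=G_{\mathbb R}$. ∎

A weight $\lambda\ne0$ is **enclosed** if there is a finite set $S\subset G$ such that

- $0$ lies in the interior $O$ of the convex hull of $S$, and
- $\lambda+s\ne0$ and $\dim M_{\lambda+s}<\infty$ for all $s\in S$.

**Until the end of Lemma 3.7 we fix such $\lambda$ and $S$.** Let $H$ be the subgroup generated by $S-S$. It has finite index, and we put
$$C=([G:H]+1)\sum_{s\in S}\dim M_{\lambda+s},\qquad k_0=k_0(C).$$
By Lemma 3.1(c), $M_\lambda$ embeds in $\bigoplus_sM_{\lambda+s}$, so $\dim M_\lambda\le C$. What we prove about $M$ applies equally to its subquotients, and to $M^*$ at the weight $-\lambda$.

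For $0\ne u\in G_{\mathbb R}$ let $T(u)=O-\mathbb R_{>0}u$. Call $u$ **good** if $T(u)$ meets every coset of $H$ in $G$. The good vectors form an open cone. By Kronecker's theorem it contains every vector with $\mathbb Q$-independent coordinates, so it is dense.

If $x\ne0$, then $x\in T(u)$ for all $u$ near $-x$. Hence each nonzero $x\in G$ lies in $T(g)$ for good elements $g\in G$ whose directions are arbitrarily close to that of $-x$.

The next lemma refines a dimension count used in [S1] and [MZ2].

**Lemma 3.2.** *If $g\in G$ is good and $x\in G\cap T(g)$, then $\dim(M/M(g))_{\lambda+x}\le C$.*

*Proof.* Choose representatives $x_j\in T(g)$ of the cosets of $H$. Consider the vectors $w\in M_{\lambda+x}$ such that, with $w_j=d_{x_j-x}w$,
$$d_{s-x}w=0,\qquad d_{s-x_j}w_j=0\qquad\text{for all }s\in S\text{ and all }j.$$
They form a subspace of codimension at most $C$.

For such $w$ we have $g\in\mathcal C(w)\cap\mathcal C(w_j)$, because $x,x_j\in T(g)$. By Lemma 3.1(a), arbitrarily large multiples $y\in H$ of $g$ lie in $A(w)\cap A(w_j)$. Then $[d_y,d_{x_j-x}]w=0$, so $y+x_j-x\in A(w)$. These elements, together with $S-x$, generate $G$. By Lemma 3.1(b), $w\in M(g)$. ∎

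For $0\ne\phi\in\Phi$ put $M^\phi=\bigcap_{\phi(g)>0}M(g)$. Let $M^0\subset M$ be the annihilator of $\sum_{g\ne0}M^*(g)$. These submodules do not depend on $\lambda$. By Lemma 3.2 for $M^*$, all multiplicities of $M^0$ are at most $C$.

**Lemma 3.3.** *Let $V$ be an irreducible subquotient of $M$ with $V_\lambda\ne0$. Then $V$ is uniformly bounded, or $V=V^\phi$ for some $\phi\ne0$.*

*Proof.* Each $V(g)$ is $0$ or $V$. If all are $0$, then $V$ is uniformly bounded by Lemma 3.2. Otherwise take $0\ne v\in V_\lambda$ and put $\Pi=\mathcal C(v)$. By Lemma 3.1, $\Pi$ is a nonempty proper open convex cone, and $V(g)=V$ exactly when $g\in\Pi$.

**Claim 1.** *$\Pi=\{\psi>0\}$ for a linear form $\psi$ on $G_{\mathbb R}$.*

If not, two independent linear forms $\psi_1,\psi_2$ are positive on $\Pi$. Take $g\in G\cap\Pi$ and $y\in G$ with $\psi_1(g+y)<0$ and $\psi_2(g-y)<0$. Lemma 3.2, applied to good elements outside $\Pi$, gives $\dim V_{\lambda-k(g\pm y)}\le C$ for all $k\ge1$.

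On $V_{\lambda-kg}$ the element $[d_{ky},d_{-ky}]$ acts by a scalar. This scalar is a polynomial in $k$ whose $k^2$-coefficient is $2yg\ne0$. So for large $k$ the operators $d_{\pm ky}$ have no common kernel there, and $\dim V_{\lambda-kg}\le2C$. This contradicts Lemma 2.2.

**Claim 2.** *$\psi(G)$ is cyclic.*

The idea here is that of [S2] and [LZ, Theorem 3.7]. Choose $s\in S$ with $\psi(s)<0$. If $\psi(G)$ is dense, there is $g\in G$ with $0<k_0\psi(g)<-\psi(s)$ and $k_0g\ne\lambda$. Then $-s-k_0g\in\Pi$. By Lemma 3.1(c), $V_{\lambda-k_0g}$ embeds in $V_{\lambda+s}$. This contradicts Lemma 2.2.

A positive multiple of $\psi$ is the required $\phi$. ∎

**Lemma 3.4.** $M_\lambda=\sum_{\phi\in\Phi}M^\phi_\lambda$.

*Proof.* Otherwise $M/\sum_\phi M^\phi$ has an irreducible subquotient $V$ with $V_\lambda\ne0$. We exclude both cases of Lemma 3.3.

*Case 1: $V=V^\phi$ with $\phi\ne0$.* By Lemma 3.1(b) and the density of good vectors, $M^\phi$ is the intersection of the $M(g)$ with $g$ good and $\phi(g)>0$. At the weight $\lambda$ finitely many such $g_i$ suffice. Since $V$ is a subquotient of $M/M^\phi$ and $V_\lambda\ne0$, it is a subquotient of some $M/M(g_i)$. Then $\dim V_{\lambda-kg_i}\le C$ for all $k\ge1$ by Lemma 3.2, contrary to Lemma 2.2.

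*Case 2: $V$ is uniformly bounded.* Then $V^*$ is an irreducible subquotient of $(M/M^0)^*$. The latter contains $\sum_gM^*(g)$ and agrees with it at the weight $-\lambda$. So $V^*$ is a subquotient of some $M^*(g)$, again contrary to Lemma 2.2. ∎

Fix $\phi\in\Phi$ such that $N=M^\phi$ has $N_\lambda\ne0$. Its **level** $k$ is the $\mathrm{Vir}[G_\phi]$-module $N[k]=\bigoplus_{\phi(h)=-k}N_{\lambda+h}$. Let $L_{-1}$ be the span of the $d_g$ with $\phi(g)=-1$, and put $Q=L_{-1}N[0]$.

**Lemma 3.5.**

(a) *$N[k]=0$ for $k\ll0$. For $k\le0$, the nonzero weights of $N[k]$ have multiplicity at most $C$.*

(b) *The element $c$ acts by zero.*

(c) *The nonzero weights of $Q$ have bounded multiplicities.*

*Proof.* (a) For $\phi=0$ this was noted above. Let $\phi\ne0$ and choose $s\in S$ with $\phi(s)<0$. By Lemma 3.1(c),
$$\dim N_\mu\le\dim N_{\lambda+s}\le C\qquad\text{if }\mu\ne0\text{ and }\phi(\mu-\lambda)>\phi(s).\tag{3.2}$$
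Suppose that $N_\mu\ne0$ with $\mu\ne0$ and $\phi(\mu-\lambda)\ge k_0$. Choose $b$ with $\phi(b)=1$ and $k_0b\ne\mu$. Lemma 2.2 gives $\dim N_{\mu-k_0b}>C$, contradicting (3.2).

(b) Take $0\ne a\in G_\phi$ and an irreducible $\mathrm{Vir}[\mathbb Za]$-subquotient of $N[0]$ in which $\lambda$ occurs. By (a) and Theorem 2.1(a), it is some $V'(\lambda,\beta,\mathbb Za)$. So $c=0$.

(c) If $\phi=0$ then $Q=0$, and if $\phi(s)\le-2$ we use (3.2). So let $\phi(s)=-1$. Then $\mu=\lambda+s$ is a nonzero weight of level $1$ with $\dim Q_\mu<\infty$. Fix $0\ne a\in G_\phi$ and write $e_i=a^{-1}d_{ia}$.

**Claim.** *If $w\in Q$ is a weight vector with $e_iw=0$ for all $i>0$, then $e_0w=0$.*

The module $Q$ is a quotient of $L_{-1}\otimes N[0]$. Choose $r$ as in Lemma 2.3 for both factors. For a function $F$ on $\mathbb Z^3$ and $i<j$, put $\nabla_{ij}F(l)=F(l)-F(l-\epsilon_i+\epsilon_j)$, where the $\epsilon_i$ are the unit vectors.

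On the tensor product, $F(l)=e_{l_1}e_{l_2}e_{l_3}$ is a sum of eight terms. In each term, two of the three operators act consecutively on the same factor, so the term is killed by some $\nabla_{ij}^r$. Hence $\nabla_{12}^r\nabla_{13}^r\nabla_{23}^rF=0$.

At $l=0$ this expresses $e_0^3$ through products $e_{l_1}e_{l_2}e_{l_3}$ with $l_3>0$, or with $l_3=0$ and $l_2>0$. These kill $w$, which proves the claim.

We now use an identity of Mazorchuk and Zhao [MZ1]. Let $w\in Q_{\mu-a}$ and $u=e_2w$ satisfy $e_1w=0$ and $e_{-1}u=0$. Such $w$ form a subspace of codimension at most $2\dim Q_\mu$. We have
$$(e_1^3-6e_2e_1+6e_3)u=6(e_5-e_2e_3+e_3e_2)w=0 .$$
Apply $e_{-1}^3$, and let $z=\mu/a+1$ be the $e_0$-weight of $u$. We obtain
$$0=\big(24z(z+1)(2z+1)-6(36z^2+12z)+144z\big)u=48z(z-1)(z-2)u .$$
If $a\ne\pm\mu$, then $u=0$. So $e_iw=0$ for all $i>0$, and $w=0$ by the claim.

Thus $\dim Q_\nu\le2\dim Q_\mu$ for all $\nu\ne0,2\mu$. If $2\mu$ belongs to level $1$, repeat the argument with $\mu$ replaced by a weight of that level other than $0,\mu,2\mu$. ∎

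A **section** of degree $k$ is an element $\kappa=(\kappa(\nu))$ of the direct product of the weight spaces of $N[k]$. The algebra $L$ acts on sections by $(d_g\kappa)(\nu+g)=d_g\kappa(\nu)$. Call $\kappa$ **local** if $g\mapsto d_g\kappa$ is a polynomial function on each coset of $G_\phi$ in $G$. Let $\mathcal K_k$ be the space of local sections of degree $k$, and let $\mathcal K=\bigoplus_k\mathcal K_k$. This construction is modelled on conformal modules [CK] and on the $A$-cover of [BF1].

Recall that a function on a coset of $G_\phi$ is a polynomial of degree $<r$ if and only if its $r$-th difference vanishes in every direction $a\in G_\phi$.

**Lemma 3.6.**

(a) *$\mathcal K$ is a smooth graded $\mathfrak g$-module on which $L$ acts by (2.1).*

(b) *If the nonzero weights of $N[k]$ have finite multiplicities, then $\mathfrak b$ acts locally finitely on $\mathcal K_k$.*

(c) *Let $\phi\ne0$ and let $\kappa$ be any section. If $g\mapsto d_g\kappa$ is a polynomial of degree $<r$ on $\phi^{-1}(-1)$, then it is a polynomial of degree $<jr$ on $\phi^{-1}(-j)$ for all $j\ge1$.*

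*Proof.* (a) The identity $d_gd_h\kappa=d_hd_g\kappa+(h-g)d_{g+h}\kappa$ shows that $\mathcal K$ is stable under $L$. Define $y^It^k\partial\,\kappa$ as the coefficient of $\ell(g)^I/I!$ in the polynomial $d_g\kappa$ on $\phi^{-1}(k)$. It is a linear combination of the $d_g\kappa$, so it lies in $\mathcal K$. Comparing coefficients in the same identity gives the relations of $\mathfrak g$.

(b) Let $\mathcal K_k^r$ consist of those $\kappa\in\mathcal K_k$ for which $d_g\kappa$ has degree at most $r$ on $G_\phi$. The space $\mathfrak b\kappa$ is finite dimensional and is spanned by the $(d_h-d_0)\kappa$ with $h\in G_\phi$. Since
$$d_g(d_h-d_0)\kappa=(d_h-d_0)d_g\kappa+h\,d_{g+h}\kappa-g\,(d_{g+h}-d_g)\kappa ,$$
the space $\mathcal K_k^r$ is $\mathfrak b$-stable.

Choose a finite set $\Lambda$ of nonzero weights of level $k$ on which no nonzero polynomial of degree at most $r$ vanishes identically. Suppose that $\kappa\in\mathcal K_k^r$ vanishes on $\Lambda$. For each weight $\mu$ of level $k$, the polynomial
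$$\nu\mapsto(d_{\mu-\nu}\kappa)(\mu)=d_{\mu-\nu}\kappa(\nu)$$
vanishes on $\Lambda$, hence everywhere. So $\mathfrak b\kappa=0$.

Such $\kappa$ form a subspace of finite codimension in $\mathcal K_k^r$. Therefore $\mathfrak b\mathcal K_k^r$ is finite dimensional, and (b) follows.

(c) We use induction on $j$. Let $\phi(g)=-1$, $\phi(h)=-j$ and $0\ne a\in G_\phi$. Take differences in the direction $a$, of order $r$ in $g$ and of order $jr$ in $h$. This operation kills $[d_g,d_h]\kappa=(h-g)d_{g+h}\kappa$. Replacing $(g,h)$ by $(g-a,h+a)$, we see that it also kills $(h-g+2a)d_{g+h}\kappa$. So it kills $d_{g+h}\kappa$, as required. ∎

**Lemma 3.7.** *Every $v\in N_\lambda$ is the value at $\lambda$ of a local section.*

*Proof.* Put $\kappa(\lambda+y)=d_yv$ for $y\in G_\phi$. Since $\kappa(\lambda)=\lambda v$, it suffices to show that $\kappa$ is local. By Lemma 3.6(c) we need only consider cosets on which $\phi\ge-1$.

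By Lemma 3.5, Lemma 2.3 holds with a single $r$ for $Q$ and all $N[k]$ with $k\le0$. Fix $f\in G$ with $\phi(f)\ge-1$, and fix $y,a\in G_\phi$ with $a\ne0$. For $l\in\mathbb Z$ put
$$E(l)=d_{f+la}d_{y-la}v=(d_{f+la}\kappa)(\lambda+f+y),\qquad F(l)=d_{la}d_{f+y-la}v .$$
For each integer $i$, the vector $d_{f+ia}v$ lies in $Q$ or in a level $k\le0$. Hence
$$R_i(l):=[d_{f+ia},\,d_{la}d_{y-(l+i)a}]\,v=((l-i)a-f)E(l+i)+(y-f-(l+2i)a)F(l)$$
is a polynomial of degree $<r$ in $l$.

In $R_i'=R_i-2R_{i+1}+R_{i+2}$ the terms containing $F$ cancel, and
$$R_0'(l)-R_1'(l-1)=2a\big(E(l)-2E(l+1)+E(l+2)\big).$$
So $E$ is a polynomial of degree $<r+2$. This bound does not depend on $f$, $y$ or $a$, so $\kappa$ is local. ∎

We can now prove the main theorem.

**Theorem 3.8.** *Let $G\simeq\mathbb Z^n$ with $n\ge2$. Let $M=\bigoplus_{g\in G}M_{\alpha+g}$ be a weight $\mathrm{Vir}[G]$-module generated by $M_{\lambda_1},\dots,M_{\lambda_p}$, where all $\lambda_i\ne0$. The following are equivalent.*

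(a) *Each $\lambda_i$ is enclosed.*

(b) *All weight spaces of $M$ are finite dimensional.*

(c) *$M$ is a quotient of a finite direct sum of standard modules.*

(d) *For some constant $C'$ we have $\dim M_{\alpha+g}\le C'\exp\big(C'\|g\|^{n/(n+1)}\big)$ for all $g\in G$.*

*In particular, all four hold if the $\lambda_i$ are interior to a simplex whose $n+1$ vertices are nonzero weights of finite multiplicity.*

*Proof.* Lemma 2.5 gives (c)⇒(d), and (d)⇒(b)⇒(a) is clear.

Assume (a) and let $\lambda=\lambda_i$. The space $M_\lambda$ is finite dimensional. By Lemma 3.4, it is enough to show that each nonzero $v\in M_\lambda^\phi$ lies in the image of a standard module. By Lemma 3.7, $v=\kappa(\lambda)$ for some $\kappa\in\mathcal K_0$.

Let $\mathfrak g_+$ be the span of the $y^It^k\partial$ with $k>0$, and put
$$W=U(\mathfrak b+\mathfrak g_+)\kappa=U(\mathfrak b)U(\mathfrak g_+)\kappa\subset\bigoplus_{k\le0}\mathcal K_k .$$
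The space $U(\mathfrak g_+)\kappa$ is finite dimensional, since $\mathcal K$ is smooth and $\mathcal K_k=0$ for $k\ll0$. By Lemmas 3.5(a) and 3.6(b), $W$ is finite dimensional too. It is killed by all but finitely many basis elements of $\mathfrak b+\mathfrak g_+$.

If $\phi=0$, then $\mathfrak p_D=\mathfrak b$ for every $D$. If $\phi\ne0$, choose $D$ such that $g\mapsto d_gw$ has degree $<D$ on $\phi^{-1}(-1)$ for all $w\in W$. By Lemma 3.6(c), $y^It^{-j}\partial$ kills $W$ whenever $j\ge1$ and $|I|\ge Dj$. In both cases $W$ is a $\mathfrak p_D$-submodule of $\mathcal K$ of the kind required in Definition 2.4.

The inclusion of $W$ extends to a graded $\mathfrak g$-homomorphism $\pi:U(\mathfrak g)\otimes_{U(\mathfrak p_D)}W\to\mathcal K$, which commutes with $L$ by (2.1). Evaluation at $\nu$ kills the image of $d_0-\nu$. Hence $[u]_\nu\mapsto\pi(u)(\nu)$ is a homomorphism $\Delta_\phi(\lambda,W)\to M$. It sends $[\kappa]_\lambda$ to $v$. ∎

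If $M$ is a nontrivial irreducible Harish-Chandra module, then $M=M^\phi$ for some $\phi$ by Lemma 3.4. By Lemma 3.5 it has a first nonzero level, which is uniformly bounded and irreducible over $L[G_\phi]$. Theorem 2.1(b) then gives $M\simeq V_\phi(\alpha,\beta)$ for suitable $\alpha,\beta$. This is the theorem of Lu and Zhao.

**Remark 3.9.** Theorem 3.8 is sharp in three respects.

(i) *The generating weights must be interior.* Suppose that $\lambda$ is not interior to the convex hull of a finite set $\Sigma\subset\lambda+G$. This always happens when $|\Sigma|\le n$. Then $\phi(\Sigma-\lambda)\ge0$ for some nonzero $\phi\in\Phi$. Induce from $V(\lambda,2,G_\phi)$ as in Section 2, without passing to a quotient. The result is generated in weight $\lambda$ and has multiplicities at most one on $\Sigma$. Its multiplicities at level $1$ are infinite.

(ii) *The exponent $n/(n+1)$ cannot be lowered.* For $\phi\ne0$, the module $\Delta_\phi(\alpha,\mathbb C_1)$ is generated by its level $0$, which is the irreducible module $V(\alpha,2,G_\phi)$. So it is cyclic, and it attains this growth by Lemma 2.5.

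(iii) *Generators of weight zero must be excluded in (c).* Let $M=V(0,2,G)\oplus\mathbb Cv$ with $d_gv=g^3v_g$. By Lemma 2.2, standard modules with $\phi\ne0$ map to zero in $M$. For $\phi=0$, the image of each family $([u]_\nu)_\nu$ is a local section. So (c) would give a local section $\kappa(\nu)=f(\nu)v_\nu+\delta_{\nu,0}v$. Then
$$d_{\mu-\nu}\kappa(\nu)=\big((2\mu-\nu)f(\nu)+\mu^3\delta_{\nu,0}\big)v_\mu$$
would be polynomial in $\nu$ for each $\mu$. A second difference in $\mu$ would make $\delta_{\nu,0}$ a polynomial, which is impossible.

The restriction in (iii) affects only a finite dimensional quotient. Indeed, $\mathrm{Vir}[G]$ is generated by finitely many $d_x$ with $x\ne0$. In any finitely generated weight module, replace each generator $v$ of weight zero by these $d_xv$. Theorem 3.8 applies to the resulting submodule, and the quotient is trivial and finite dimensional. In particular, (d) holds for every finitely generated Harish-Chandra module.

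Finally we determine the blocks. Say that two irreducible modules are **linked** if they are subquotients of one indecomposable Harish-Chandra module. The **blocks** are the classes of the equivalence relation that this generates. Put
$$\mathcal B(\phi,\alpha,\beta)=\{V_\phi(\alpha',\beta')\mid\alpha'\in\alpha+G,\ \beta'\in\beta+\mathbb Z\}.$$
Let $\mathcal B_0$ consist of the trivial module and the members of all the sets $\mathcal B(\phi,0,0)$, $\phi\in\Phi$.

**Theorem 3.10.** *The blocks are $\mathcal B_0$ and the sets $\mathcal B(\phi,\alpha,\beta)$, where $\phi\in\Phi$ and $(\alpha,\beta)$ runs over the nonzero elements of $\mathbb C/G\times\mathbb C/\mathbb Z$. Every Harish-Chandra module, finitely generated or not, is a direct sum of submodules each of which has all its irreducible subquotients in one block.*

*Proof.* We first decompose modules, and then show that the listed sets cannot be refined.

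**Claim 1.** *Every Harish-Chandra module $M$ decomposes according to the listed sets.*

By Theorem 2.1(c), $c$ acts by zero. All nonzero weights are enclosed, so the preceding lemmas apply at each of them.

The nontrivial irreducible subquotients of $M^\phi$ have the form $V_\phi(\alpha',\beta')$, with the same $\phi$. Indeed, Lemma 2.2 distinguishes $\phi=0$ from $\phi\ne0$. For distinct nonzero $\phi,\psi\in\Phi$ there is $g$ with $\phi(g)>0>\psi(g)$, so Lemma 3.1(c) distinguishes them.

Let $\mathcal K$ be the module of local sections of $M^\phi$. By Lemma 3.6(b), $y_1\partial$ acts locally finitely on it. For $\theta\in\mathbb C/\mathbb Z$, let $\mathcal K^\theta$ be the sum of the generalized eigenspaces with eigenvalues in $\theta$. This is a graded submodule, because
$$[y_1\partial,\,y^It^k\partial]=(I_1-1)\,y^It^k\partial .$$
The values of its sections span a submodule $M^{\phi,\theta}\subset M^\phi$. By Lemmas 3.4 and 3.7, the sum of all the $M^{\phi,\theta}$ contains every $M_\lambda$ with $\lambda\ne0$.

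For $g\in G_\phi$ we have
$$d_g\kappa(\nu)=(\nu+g)\,\kappa(\nu+g)+\big((d_g-d_0)\kappa\big)(\nu+g).\tag{3.3}$$
A finite dimensional $\mathfrak b$-submodule of $\mathcal K^\theta_k$ has composition factors $\mathbb C_\gamma$ with $\gamma\in\theta$. On $\mathbb C_\gamma$ the element $d_g-d_0$ acts by $\gamma g$. By (3.3), the values of such a submodule span an $L[G_\phi]$-module filtered by quotients of modules $V(\nu,\gamma+1,G_\phi)$.

Hence the nontrivial irreducible subquotients of $M^{\phi,\theta}$ are modules $V_\phi(\alpha',\beta')$ with $\beta'\in\theta$. A trivial subquotient can occur only if $\theta=\mathbb Z$ and the weights lie in $G$.

Let $M'$ be the sum of the $M^{\phi,\theta}$ that correspond to listed sets other than $\mathcal B_0$. This sum is direct, and all irreducible subquotients of $M/M'$ lie in $\mathcal B_0$. Form the analogous submodule $(M^*)'$ of $M^*$, and let $M''\subset M$ be its annihilator. Since $\mathcal B_0$ is stable under duality, all irreducible subquotients of $M''$ lie in $\mathcal B_0$, and none of those of $M/M''$ do. So $M=M'\oplus M''$.

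**Claim 2.** *For $\phi\ne0$, the set $\mathcal B(\phi,\alpha,\beta)$ lies in one block.*

Take $D\ge2$ and $\Delta=\Delta_\phi(\alpha,\mathbb C_{\beta-1})$, and number its levels from $\alpha$. Formula (3.3) also holds for the families $([u]_\nu)_\nu$. So level $0$ is $V(\alpha,\beta,G_\phi)$. This level is indecomposable and generates $\Delta$, so $\Delta$ is indecomposable.

The space $P_1$ is free over $\mathbb C[\partial]$ on the vectors $y^It^{-1}\partial\otimes1$ with $|I|\le D$. These span a $\mathfrak b$-module on which $y_1\partial$ has the eigenvalues $\beta+I_1-2$. Fix $b$ with $\phi(b)=1$. Then level $1$ has the composition factor $V'(\alpha-b,\beta+i,G_\phi)$ for every $i$ with $-1\le i<D$.

The only nontrivial irreducible subquotient of $\Delta$ that meets level $0$ is $V_\phi(\alpha,\beta)$, and it occurs once. By Theorem 2.1(c) it accounts for at most three of these factors. Each remaining factor is the first nonzero level of a subquotient $V_\phi(\alpha-b,\beta+i)$.

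Since $D$ is arbitrary, $V_\phi(\alpha,\beta)$ is linked to $V_\phi(\alpha-b,\beta+i)$ for all large $i$. This holds for all $\alpha$ and $\beta$, and $G=\mathbb Zb\oplus G_\phi$. The claim follows.

**Claim 3.** *The set $\mathcal B(0,\alpha,\beta)$ lies in one block.*

Since $V_0(\alpha,1)\simeq V_0(\alpha,0)$, it suffices to link $V_0(\alpha,\beta)$ to $V_0(\alpha,\beta-1)$ for $\beta\ne1$. Take $0\ne\psi\in\Phi$ and $0\ne a\in G_\psi$. For $\nu\in\alpha+G$, the formulas
$$d_gv_\nu=(\nu+\beta g)v_{\nu+g}+\psi(g)w_{\nu+g},\qquad d_gw_\nu=(\nu+(\beta-1)g)w_{\nu+g}$$
define a module of finite length whose nontrivial composition factors are these two modules.

On a coset $\nu+\mathbb Za$ not containing $0$, the $v$'s and the $w$'s span two nonisomorphic irreducible $L[\mathbb Za]$-modules. Suppose that the two composition factors lie in different direct summands. Then the summand containing $V_0(\alpha,\beta)$ has weight space $\mathbb Cv_\nu$ for every $\nu\notin\mathbb Za$. This is impossible because $\psi\ne0$, and the claim follows.

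Finally, for each $\phi\in\Phi$ the module $\Delta_\phi(0,\mathbb C_0)$ is generated by its level $0$, which is $V(0,1,G_\phi)$. So it is indecomposable, it has a trivial quotient, and it has $V_\phi(0,1)$ as a subquotient. With Claims 2 and 3, this shows that $\mathcal B_0$ lies in one block. By Claim 1, different listed sets lie in different blocks. ∎
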